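\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\df}[1]{{\bf #1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\C{\mathbb C}\def\R{\mathbb R}\def\bS{\mathbb S}\def\bE{\mathbb E}
\def\fH{\mathfrak H}\def\cK{\mathcal K}\def\cA{\mathcal A}\def\cB{\mathcal B}
\def\cD{\mathcal D}\def\cG{\mathcal G}\def\cN{\mathcal N}\def\cR{\mathcal R}
\def\cV{\mathcal V}\def\cO{\mathcal O}\def\eps{\varepsilon}\def\bin{{\rm bin}}

\title[The Tracial Hahn-Banach Theorem and Injectivity]{The Tracial Hahn-Banach Theorem on von Neumann Algebras, Injectivity, and Pairs of States}
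\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L07, 46L10; Secondary 47L25, 81P47, 90C22}
\keywords{tracial Hahn-Banach theorem, tracial spectrahedron, injective von Neumann algebra, linear matrix inequality, quantum majorization}

\begin{document}

\begin{abstract}
The tracial Hahn-Banach theorem of Helton, Klep and McCullough separates a point from a closed convex set of matrix tuples, invariant under quantum operations, by a tracial spectrahedron. Ganesan, Gao, Pandey and Plosker extended it to semifinite injective von Neumann algebras. We determine its exact range. It holds for $g$-tuples of normal functionals on a von Neumann algebra $M$ if and only if $M$ is injective or $g=1$. If the defining inequality is read in the binormal order, then it holds for every $M$ and every $g$.

The main construction shows that every non-injective algebra carries two normal states with the following property. Each of their finite-dimensional images can be prepared from one fixed pair of density matrices, but the two states themselves cannot. Hence the min-entropy criterion for quantum majorization characterizes injectivity, already for pairs of states.
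\end{abstract}

\maketitle

\section{Introduction}

Convex sets invariant under unital completely positive (ucp) maps are described by linear matrix inequalities (LMIs), by the theorem of Effros and Winkler \cite{EW97}. Helton, Klep and McCullough \cite{HKM17} found the corresponding description of convex sets invariant under quantum operations. The subject of this article is the class of von Neumann algebras on which their theorem is valid.

Let $M$ be a von Neumann algebra, $M_h$ its self-adjoint part, and $M_*^h$ (resp.\ $M_*^+$) its hermitian (resp.\ positive) normal functionals. For $Y\in(M_*^h)^g$ and $X\in M_h^g$ put $\ip YX=\sum_jY_j(X_j)$. We write $\bS_n^g$ for the $g$-tuples of hermitian $n\times n$ matrices, and identify a matrix $Y$ with the functional $\tr(Y\,\cdot)$ on $M_n$. Maps act on tuples entrywise.

A set $\cK\subseteq(M_*^h)^g$ is \df{contractively tracial} if $Y\circ\Phi\in\cK$ for each $Y\in\cK$ and each normal completely positive (cp) contraction $\Phi:M\to M$. For $\omega_i\in M_*$ and $b_i\in B(H)$, the inequality $\sum\omega_i\otimes b_i\succeq0$ means that the map $x\mapsto\sum\omega_i(x)b_i$ is cp. A tuple $B\in B(H)_h^g$ determines the \df{tracial spectrahedron}
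\begin{equation}\label{eq:HB}
 \fH_B=\Big\{Y\in(M_*^h)^g:\ \exists\, T\in M_*^+,\ \ T(1)\le1,\ \ T\otimes I-\sum Y_j\otimes B_j\succeq0\Big\}.
\end{equation}
For $M=M_m$ this is, by Choi's theorem, the set attached in \cite{HKM17} to the transposed tuple. We say the \df{tracial Hahn-Banach theorem holds for $(M,g)$} if, for each nonempty norm closed convex contractively tracial $\cK\subseteq(M_*^h)^g$ and each $Z\notin\cK$, there is a tuple $B$, on some Hilbert space, with $\cK\subseteq\fH_B$ and $Z\notin\fH_B$.

\subsection{Results on Separation}
The case $M=M_m$ is \cite[Theorem 1.1]{HKM17}. The furthest extension known to us is due to Ganesan, Gao, Pandey and Plosker \cite{GGPP}, who treat algebras that are both semifinite and injective. Their method identifies the conditional min-entropy with an operator space projective norm, and they prove that this identification is available only for injective algebras. That limits the method, but does not decide whether the separation theorem itself fails. Our first result decides it.

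\begin{theorem}\label{thm:range}
The tracial Hahn-Banach theorem holds for $(M,g)$ if and only if $M$ is injective or $g=1$.
\begin{enumerate}[\rm(1)]
\item If $M$ is injective or $g=1$, then $B$ can be chosen to be a tuple of matrices.
\item If $M$ is not injective and $g\ge2$, then separation fails for some tuple $Z$ of normal states and some $\cK$ that is the closed contractively tracial hull of a single tuple of normal states.
\end{enumerate}
\end{theorem}

A change of order removes the restriction on $M$. For $b_i\in M$, write $\sum\omega_i\otimes b_i\succeq_\bin0$ if $\sum\omega_i(\Phi(b_i))\ge0$ for every normal cp map $\Phi:M\to M$. This is a predual form of the \df{binormal order} of Effros and Lance \cite{EL77}; see Example \ref{ex:orders}. For $B\in M_h^g$, define $\fH_B^\bin$ by \eqref{eq:HB} with $\succeq_\bin$ in place of $\succeq$.

\begin{theorem}\label{thm:bin}
Let $M$ be any von Neumann algebra. If $\cK\subseteq(M_*^h)^g$ is nonempty, closed, convex and contractively tracial, and $Z\notin\cK$, then there is a $B\in M_h^g$ with $\cK\subseteq\fH_B^\bin$ and $Z\notin\fH_B^\bin$. Always $\fH_B^\bin\subseteq\fH_B$, with equality if $M$ is injective.
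\end{theorem}

Theorems \ref{thm:range}(1) and \ref{thm:bin} also allow the operator space coefficients of \cite{GGPP}; see Remark \ref{rem:E}. Their proofs are short, and rest on the minimax idea of \cite{EW97,HKM17}. Most of the article is devoted to Theorem \ref{thm:range}(2).

\subsection{Results on Quantum Majorization}
The source of Theorem \ref{thm:range}(2) is the following statement about two states.

\begin{theorem}\label{thm:pair}
If $M$ is not injective, then there are a pair $Z=(Z_1,Z_2)$ of normal states on $M$ and a pair $\rho=(\rho_1,\rho_2)$ of invertible density matrices, of some size $m$, such that
\begin{enumerate}[\rm(a)]
\item for each $n$ and each ucp map $\Psi:M_n\to M$ there is a ucp map $\Psi':M_n\to M_m$ with $Z\circ\Psi=\rho\circ\Psi'$; and
\item $Z$ is not in the norm closure of $\{\rho\circ\Phi:\ \Phi:M\to M_m\text{ a cp contraction}\}$.
\end{enumerate}
\end{theorem}

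For $Y\in(M_*^h)^g$ and $B\in\bS_n^g$ put
\[
 h_Y(B)=\max\{\ip Y{\Psi(B)}:\ \Psi:M_n\to M\text{ ucp}\}.
\]
If the $Y_j$ and $B_j$ are states, then $-\log(h_Y(B)/g)$ is, up to a transpose, the conditional min-entropy of $g^{-1}\sum Y_j\otimes B_j$. In finite dimensions these numbers decide whether a channel maps one tuple of states to another. This is the quantum randomization criterion \cite{Mat10,Bus12,Jen15,Gour18}, extended to semifinite injective algebras in \cite{GGPP}.

\begin{cor}\label{cor:major}
The following are equivalent for a von Neumann algebra $M$.
\begin{enumerate}[\rm(i)]
\item $M$ is injective.
\item If $Z$ and $Y$ are $g$-tuples of normal states on $M$ and on a von Neumann algebra $N$ respectively, and $h_Z(B)\le h_Y(B)$ for all matrix tuples $B$, then $Z=Y\circ\Phi$ for a normal ucp map $\Phi:M\to N$.
\item Statement {\rm(ii)} holds when $g=2$ and $N$ is a matrix algebra.
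\end{enumerate}
\end{cor}

\subsection{Related Work}
Choi and Effros \cite{CE77} showed that injectivity can be tested by extending cp maps defined on subsystems of matrix algebras. Harris \cite{Har25} coded finitely generated C$^*$-algebras into four-dimensional operator systems with a unique extension property. Dimension three was reached by Scherer \cite{Sch26}, in his solution of the Smith-Ward problem, and then in greater generality by Harris \cite{Har26}; see also \cite{Tia26} on ucp extension in dimension three.

Lemma \ref{lem:code} below is a coding lemma of this kind, and Proposition \ref{prop:gap} is a three-dimensional non-extension statement. We prove both in the form we need and claim no priority for these phenomena. A failure of extension concerns only those $B$ that satisfy one fixed LMI. The step particular to this article, in Section \ref{sec:pair}, converts it into a comparison valid for \emph{all} $B$ without adding a variable. It is modeled on the classical fact that a pyramid has only homothetic Minkowski summands.

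\subsection{Reader's guide}
Section \ref{sec:prelim} contains background and the duality lemmas. Theorems \ref{thm:range}(1) and \ref{thm:bin} are proved in Section \ref{sec:sep}. Section \ref{sec:gap} constructs an LMI in two variables that detects non-injectivity. Section \ref{sec:pair} uses it to prove Theorem \ref{thm:pair}, Theorem \ref{thm:range}(2) and Corollary \ref{cor:major}. Examples are in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Injective Algebras}
We use the theorems of Stinespring and Arveson, and multiplicative domains, as in \cite{Pau02}. A von Neumann algebra $N\subseteq B(H)$ is \df{injective} if there is a ucp map $B(H)\to N$ fixing $N$. We need the following standard facts \cite{Con76,Tak,BO08}.
\begin{enumerate}[(F1)]
\item Type I algebras are injective. If one of $N$, $N'$, $M_k(N)$ is injective, then all are. Injectivity passes to finite direct sums and to weak closures of directed unions.
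\item If $M$ is injective, there are nets of normal ucp maps $\alpha_i:M\to M_{n_i}$ and ucp maps $\beta_i:M_{n_i}\to M$ with $\beta_i\alpha_i(x)\to x$ weak$^*$ for all $x\in M$.
\item A finite injective algebra with separable predual is a direct sum of algebras $A\otimes M_n$ and $A\bar\otimes R$, with $A$ abelian and $R$ the hyperfinite II$_1$ factor.
\item A von Neumann subalgebra invariant under the modular group of a faithful normal state is the range of a normal conditional expectation.
\end{enumerate}

Call $Q$ a \df{retract} of $M$ if there are normal ucp maps $\iota:Q\to M$ and $\bE:M\to Q$ with $\bE\iota=\id$. Nonzero corners and ranges of normal conditional expectations are retracts. The relation is transitive, and it respects direct sums and matrix amplifications.

\subsection{Duality}

\begin{lemma}\label{lem:choi}
For $\omega_i\in M_*$ and $b_i\in M_n$, we have $\sum\omega_i\otimes b_i\succeq0$ if and only if $\sum\omega_i(\Psi(b_i))\ge0$ for every cp map $\Psi:M_n\to M$.
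\end{lemma}

\begin{proof}
A map $u:M\to M_n$ is cp if and only if the functional $(x_{ab})\mapsto\sum_{a,b}u(x_{ab})_{ab}$ is positive on $M_n(M)$ \cite[Theorem 6.1]{Pau02}. The positive elements of $M_n(M)$ are exactly the Choi matrices $(\Psi(e_{ab}))$ of cp maps. For $u=\sum\omega_i(\cdot)b_i$, the functional takes the value $\sum\omega_i(\Psi(b_i))$ there.
\end{proof}

The next lemma replaces the minimax argument of \cite{EW97,HKM17}.

\begin{lemma}\label{lem:minimax}
Let $\cG\subseteq M_+\times M_h^g$ be a convex cone containing $0$ and invariant under $(X_0,X)\mapsto(pX_0p,pXp)$ for projections $p\in M$. Let $Y\in(M_*^h)^g$. If $\ip YX\le1$ whenever $(X_0,X)\in\cG$ and $X_0\preceq1$, then there is a $T\in M_*^+$ with $T(1)\le1$ such that $\ip YX\le T(X_0)$ on $\cG$.
\end{lemma}

\begin{proof}
By homogeneity $\ip YX\le\|X_0\|$ on $\cG$. For $x\in M_h$ put
\[
 q(x)=\inf\{\|(x+X_0)_+\|-\ip YX:\ (X_0,X)\in\cG\}.
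\]
Then $-\|x\|\le q(x)\le\|x_+\|$ and $q$ is sublinear. Choose a linear functional $f\le q$. It is positive, $f(1)\le1$, and $f(-X_0)\le-\ip YX$ on $\cG$.

Let $T$ be the normal part of $f$. Every nonzero projection dominates a nonzero projection annihilated by the singular functional $f-T$ \cite[Theorem III.3.8]{Tak}. Hence there are projections $p_i\uparrow1$ annihilated by $f-T$. Now $\ip Y{p_iXp_i}\le f(p_iX_0p_i)=T(p_iX_0p_i)$, and we pass to the limit.
\end{proof}

\begin{prop}\label{prop:member}
Let $B\in B(H)_h^g$. Then $Y\in\fH_B$ if and only if $\ip Y{\Psi(V^*BV)}\le1$ for all $n$, all isometries $V:\C^n\to H$ and all cp contractions $\Psi:M_n\to M$.
\end{prop}

\begin{proof}
A map into $B(H)$ is cp if and only if all its finite-dimensional compressions are. So, by Lemma \ref{lem:choi}, $T\otimes I-\sum Y_j\otimes B_j\succeq0$ if and only if $\ip Y{\Psi(V^*BV)}\le T(\Psi(I))$ for all $V$ and all cp $\Psi$. This gives necessity. The pairs $(\Psi(I),\Psi(V^*BV))$ form a convex cone, since two finite-dimensional subspaces lie in a third. Lemma \ref{lem:minimax} gives sufficiency.
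\end{proof}

\begin{lemma}\label{lem:support}
Let $Z\in(M_*^h)^g$ and $Y\in(N_*^h)^g$. Then $h_Z\le h_Y$ on $\bS_n^g$ if and only if for each ucp $\Psi:M_n\to M$ there is a ucp $\Psi':M_n\to N$ with $Z\circ\Psi=Y\circ\Psi'$.
\end{lemma}

\begin{proof}
The ucp maps $M_n\to N$ form a point-weak$^*$ compact convex set. Thus $h_Y$ is the support function of the compact convex set $\{Y\circ\Psi'\}\subseteq\bS_n^g$, and likewise for $Z$.
\end{proof}

\subsection{Linear Pencils}
For $T\in\bS_d$, $Y\in\bS_d^g$ and $X\in B(H)_h^g$ let
\[
 L_{T,Y}(X)=I\otimes T^t-\sum X_j\otimes Y_j^t .
\]
We identify $H\otimes\C^d$ with the operators $\xi:\C^d\to H$, with the Hilbert-Schmidt inner product. Then $L_{T,Y}(X)\xi=\xi T-\sum X_j\xi Y_j$, and for $v\in M_d$,
\begin{equation}\label{eq:cong}
 \ip{L_{vTv^*,\,vYv^*}(X)\xi}{\xi}=\ip{L_{T,Y}(X)(\xi v)}{\xi v}.
\end{equation}
The symbol $\succ0$ means positive and invertible. If $\Phi$ is a cp map into $M_d$, then applying $\Phi\otimes\id$ and testing at $\xi=I$ shows that
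\begin{equation}\label{eq:weak}
 L_{T,Y}(X)\succeq0\quad\Longrightarrow\quad\ip Y{\Phi(X)}\le\tr(\Phi(I)T).
\end{equation}
In terms of Choi matrices, $h_Y(B)$ is the value of a strictly feasible semidefinite program. Its dual is
\begin{equation}\label{eq:sdp}
 h_Y(B)=\min\{\tr T:\ T\in\bS_d,\ L_{T,Y}(B)\succeq0\}\qquad(Y\in\bS_d^g,\ B\in\bS_n^g).
\end{equation}
Finally, $h_{tY}=th_Y$ for $t>0$, and $h_{Y\oplus Y'}=h_Y+h_{Y'}$.

\section{The Separation Theorems}\label{sec:sep}

Let $\cK$ be nonempty, closed, convex and contractively tracial, and let $Z\notin\cK$. Since $0\in\cK$, the classical Hahn-Banach theorem gives an $X\in M_h^g$ with
\begin{equation}\label{eq:sep}
 \ip YX\le1<\ip ZX\qquad\text{for all }Y\in\cK.
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{thm:bin}}]
Take $B=X$, and let $\cG$ consist of the pairs $(\Phi(1),\Phi(B))$ with $\Phi:M\to M$ normal and cp. If $Y\in\cK$ and $\Phi(1)\preceq1$, then $\ip Y{\Phi(B)}=\ip{Y\circ\Phi}B\le1$. Lemma \ref{lem:minimax} gives $Y\in\fH_B^\bin$. The choice $\Phi=\id$ shows $Z\notin\fH_B^\bin$.

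It remains to compare the two orders. Let $u=\sum\omega_k\otimes b_k$ with $b_k\in M\subseteq B(H)$. If $u\succeq_\bin0$, test with the normal maps $\Psi(V^*\cdot V)$. By Lemma \ref{lem:choi}, $u\succeq0$. Conversely, suppose $M$ is injective, $u\succeq0$, and $\Phi$ is normal and cp. With the maps of (F2), $\sum_k\omega_k\otimes\alpha_i(b_k)\succeq0$. Hence $\sum_k\omega_k(\Phi\beta_i\alpha_i(b_k))\ge0$ by Lemma \ref{lem:choi}, and in the limit $\sum_k\omega_k(\Phi(b_k))\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:range}(1)}]
There are a normal ucp map $\alpha:M\to M_n$ and a ucp map $\beta:M_n\to M$ with $\ip Z{\beta\alpha(X)}>1$. For injective $M$ this follows from (F2). For $g=1$, write the Jordan decomposition of $Z$ as $\|Z_+\|\omega_+-\|Z_-\|\omega_-$ with normal states $\omega_\pm$, and let $p$ be the support of $Z_+$. The maps $\alpha(x)={\rm diag}(\omega_+(x),\omega_-(x))$ and $\beta(y)=y_{11}p+y_{22}(1-p)$ satisfy $Z\circ\beta\alpha=Z$.

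Put $B=\alpha(X)$. By Proposition \ref{prop:member}, $Z\notin\fH_B$. If $Y\in\cK$ and $\Psi:M_n\to M$ is a cp contraction, then $Y\circ\Psi\alpha\in\cK$, so $\ip Y{\Psi(B)}\le1$. Hence $Y\in\fH_B$.
\end{proof}

\begin{rem}\label{rem:E}
Let $E$ be an operator space. As in \cite{GGPP}, one may take $\cK$ in the projective tensor product $M_*\widehat\otimes E$, whose dual is $CB(E,M)$. Replace $\ip YX$ by its real part, and $\sum Y_j\otimes B_j$ by the hermitian part of the map $x\mapsto B((x\otimes\id)Y)$. The pairing is point-weak$^*$ continuous on bounded subsets of $CB(E,M)$, and this is the only continuity used above. So the same proofs give Theorem \ref{thm:bin} for all $M$ and $E$. For injective $M$ of any type they give separation by some $B\in CB(E,M_n)$.
\end{rem}

\section{An LMI in Two Variables that Detects Non-Injectivity}\label{sec:gap}

From now on tuples are pairs, unless stated otherwise. A \df{symmetry} is a self-adjoint unitary.

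\subsection{Vertices}
Let $d\ge2$. A pair $C\in\bS_d^2$ is \df{rigid} if every $C'\in\bS_d^2$ with
\begin{equation}\label{eq:rigid}
 [aC_1+bC_2,\ aC_1'+bC_2']=0\qquad\text{for all }a,b\in\R
\end{equation}
lies in the real span $\cR$ of $C$, $(I,0)$ and $(0,I)$. A \df{vertex} is a triple $(T,Y,C)$ in $\bS_d\times\bS_d^2\times\bS_d^2$ such that $T,Y_1,Y_2\succ0$, the pair $C$ is rigid, and $L_{T,Y}(C)$ is positive semidefinite on $M_d$ with kernel $\C I$. In particular $T=\sum C_jY_j$.

A pair $A\in\bS_d^2$ is \df{generic} if $A_1,A_2\succ0$ and, in some orthonormal basis, $A_1={\rm diag}(\alpha_1,\dots,\alpha_d)$ with $\alpha_1>\dots>\alpha_d$ and the first row of $A_2$ has no zero entry. Generic pairs are dense among positive definite pairs.

\begin{lemma}\label{lem:vertex}
If $A$ is generic, then there are an invertible $v\in M_d$ and a $C\in\bS_d^2$ such that $(vv^*,vAv^*,C)$ is a vertex.
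\end{lemma}

\begin{proof}
Fix $\Gamma={\rm diag}(\gamma_1,\dots,\gamma_d)$ with $\gamma_1>\dots>\gamma_d>0$, and let $J$ be the adjacency matrix of the path $1,2,\dots,d$. We first check that $(\Gamma,J)$ is rigid. Equation \eqref{eq:rigid} says
\[
 [\Gamma,C_1']=0,\qquad[J,C_2']=0,\qquad[\Gamma,C_2']+[J,C_1']=0.
\]
So $C_1'={\rm diag}(\gamma_a')$ and $(\gamma_a-\gamma_b)(C_2')_{ab}=(\gamma_a'-\gamma_b')J_{ab}$. Thus $C_2'$ is tridiagonal. Since $J$ has a cyclic vector, $C_2'$ is a polynomial in $J$ of degree less than $d$. Being tridiagonal, it equals $\lambda J+c_2I$. It follows that $C_1'=\lambda\Gamma+c_1I$.

The dimension of the solution space of \eqref{eq:rigid} is upper semicontinuous in $C$. So there is a hermitian $G$ near $J$, with no zero entry, such that $(\Gamma,G)$ is rigid. Multiplying the two entries by nonzero reals preserves rigidity.

Consider the self-adjoint operator $\xi\mapsto\Gamma\xi A_1+tG\xi A_2$ on $M_d$. At $t=0$ its largest eigenvalue $\gamma_1\alpha_1$ is simple, with eigenvector $e_{11}$. For small $t>0$ its largest eigenvalue $\mu$ is positive and simple, with eigenvector
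\[
 v=e_{11}+t\sum_{(b,a)\ne(1,1)}\frac{G_{b1}(A_2)_{1a}}{\gamma_1\alpha_1-\gamma_b\alpha_a}\,e_{ba}+O(t^2).
\]
Hence
\[
 \det v=t^{d-1}\prod_{a\ge2}\frac{G_{a1}(A_2)_{1a}}{\alpha_a}\cdot\det\Big(\frac1{\gamma_1\alpha_1/\alpha_a-\gamma_b}\Big)_{a,b\ge2}+O(t^d).
\]
The last determinant is a Cauchy determinant with distinct nodes, so $v$ is invertible for small $t>0$. With $C=\mu^{-1}(\Gamma,tG)$, the operator $L_{I,A}(C)$ is positive semidefinite with kernel $\C v$. Now apply \eqref{eq:cong}.
\end{proof}

\subsection{Coding Symmetries by a Pair}
The next lemma should be compared with the constructions in \cite{Har25,Sch26,Har26}.

\begin{lemma}\label{lem:code}
Let $k\ge2$, let $s_1,\dots,s_k$ be symmetries on $H$, and put $\cA=M_k\otimes C^*(s_1,\dots,s_k)$. There is an $X\in\cA_h^2$ such that
\begin{enumerate}[\rm(i)]
\item $1,X_1,X_2$ generate $\cA$; and
\item the only ucp map $\Theta:\cA\to B(\C^k\otimes H)$ with $\Theta(X)=X$ is the inclusion.
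\end{enumerate}
\end{lemma}

\begin{proof}
Take a vertex $(T,Y,C)$ of size $k$. Choose a basis $v_a$ of $\C^k$ and reals $y_a$ with $Y_1=\sum v_av_a^*$ and $Y_2=\sum y_av_av_a^*$, and let $w_a$ be the dual basis. The pairs $E^a=(-y_aw_aw_a^*,\,w_aw_a^*)$ satisfy $\sum_jE_j^aY_j=0$. Thus the self-adjoint operators $G_a:\xi\mapsto\sum_jE_j^a\xi Y_j$ on $M_k$ annihilate $I$.

For symmetries $s_a'$ on a Hilbert space $H'$, put $X(s')=C\otimes I+\delta\sum E^a\otimes s_a'$. On $M_k\otimes H'$,
\[
 L_{T,Y}(X(s'))=L_{T,Y}(C)\otimes I-\delta\sum G_a\otimes s_a'.
\]
Fix $\delta>0$ so small, independently of $s'$, that this operator is positive and invertible on the orthogonal complement of $I\otimes H'$. It vanishes on $I\otimes H'$. Let $X=X(s)$.

The kernel projection of $L_{T,Y}(X)$ is a continuous function of that operator, so it lies in $C^*(1,X)\otimes M_k$. It equals $k^{-1}\sum(e_{ab}\otimes I_H)\otimes e_{ab}$. Hence $M_k\otimes I_H\subseteq C^*(1,X)$. As the $w_aw_a^*$ are linearly independent, each $s_a$ can be recovered from $X_2$. This proves (i).

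For (ii), write $\Theta=V^*(\id\otimes\sigma)(\cdot)V$, with $\sigma$ a representation on $H'$ and $V:\C^k\otimes H\to\C^k\otimes H'$ an isometry. For $h\in H$, let $\xi_h:\C^k\to\C^k\otimes H$ be the operator $z\mapsto z\otimes h$. Then
\[
 \ip{L_{T,Y}(X(\sigma(s)))V\xi_h}{V\xi_h}=\ip{L_{T,Y}(X)\xi_h}{\xi_h}=0 .
\]
So $V\xi_h=\xi_{h'}$ for some $h'\in H'$; that is, $V=I\otimes V_0$. Thus $\Theta=\id\otimes\Theta_0$, and $\Theta(X_2)=X_2$ gives $\Theta_0(s_a)=s_a$. Since $s_a^2=1$, each $s_a$ is in the multiplicative domain of $\Theta_0$, and (ii) follows.
\end{proof}

\begin{lemma}\label{lem:retract}
If $M$ is not injective, then there is a non-injective von Neumann algebra $N$, generated by five symmetries, such that $M_5(N)\oplus M_d$ is a retract of $M$ for every $d$.
\end{lemma}

\begin{proof}
We first show that every non-injective algebra $Q$ has a non-injective retract generated by three self-adjoint elements.

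The algebras $pQp+\C(1-p)$, with $p$ a $\sigma$-finite projection, form a directed family generating $Q$. By (F1) we may assume $Q$ has a faithful normal state. The countably generated subalgebras invariant under its modular group again form a directed generating family. By (F1) and (F4) we may assume $Q$ has separable predual. Passing to a direct summand, we may assume $Q$ is properly infinite or finite.

If $Q$ is properly infinite, then $Q\cong Q\bar\otimes B(\ell^2)$. This algebra is generated by two self-adjoint generators of $B(\ell^2)$ together with $\sum x_n\otimes e_{nn}$, where the $x_n$ are self-adjoint contractions generating $Q$.

If $Q$ is finite, (F1) and Zorn's lemma give a maximal injective subalgebra $Q_0$. Both $M_n$ and $R$ are generated by two abelian subalgebras. By (F3) so is $Q_0$, which is therefore generated by two self-adjoint elements. Adjoining a self-adjoint element of $Q\setminus Q_0$ gives a non-injective subalgebra. It is a retract by (F4), applied to a trace.

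Now consider $M$. Its summand with no type I part is not injective, and it has the form $M_{11}(Q)$, where $Q$ is not injective and has no type I part. Let $Q_1$ be a non-injective retract of $Q$ generated by self-adjoint contractions $x_1,x_2,x_3$. Then $N=M_2(Q_1)$ is generated by the symmetries
\[
 \begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}0&e^{ix_l}\\e^{-ix_l}&0\end{pmatrix}\quad(l=1,2,3).
\]
For every $d$ the algebra $Q$ is a $d\times d$ matrix algebra over one of its corners, so $M_d$ is a retract of $Q$. Hence $M_5(N)\oplus M_d$ is a retract of $M_{10}(Q)\oplus Q$, and so of $M$.
\end{proof}

A solution of the generator problem has been announced in \cite{OAI26}. It would shorten the first part of this proof, but we do not use it.

\subsection{The Detecting Pencil}

\begin{prop}\label{prop:gap}
Let $N$ be a non-injective von Neumann algebra generated by $k\ge2$ symmetries, and let $P=M_k(N)$. There exist a generic pair $A\in\bS_d^2$ for some $d$, a pair $X\in P_h^2$, and $Z_0,Z_1,Z_2\in P_*^+$ such that, with $Z=(Z_1,Z_2)$,
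\begin{enumerate}[\rm(1)]
\item $L_{I,A}(X)\succ0$;
\item $\ip ZX>Z_0(1)$; and
\item if $B$ is a matrix pair, $\lambda,c_1,c_2\in\R$ and $L_{\lambda I+\sum c_jA_j,\,A}(B)\succeq0$, then
\[
 h_Z(B)\le\lambda Z_0(1)+c_1Z_1(1)+c_2Z_2(1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cA\subseteq P\subseteq B(H)$ and $X$ be as in Lemma \ref{lem:code}. After subtracting scalars, we may assume some state vanishes on $X_1$ and $X_2$. For a matrix pair $A$, let $\cD_A$ be the free spectrahedron of all matrix pairs $B$ with $L_{I,A}(B)\succeq0$, and put
\[
 \cN_A=\{\Psi(B):\ n\ge1,\ B\in\cD_A\cap\bS_n^2,\ \Psi:M_n\to P\text{ ucp}\}.
\]
Since $\cD_A$ contains $0$ and respects direct sums, $\cN_A$ is convex, and it is unchanged if cp contractions $\Psi$ are allowed. Call $A$ \df{admissible} if $L_{I,A}(X)\succ0$ and $\cD_A$ is bounded. The diagonal pencil describing a large box is admissible.

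\smallskip\noindent\emph{Step 1: for some admissible $A$, the weak$^*$ closure of $\cN_A$ omits $X$.}
Suppose not. Taking direct sums of pencils, we obtain a bounded net $B^i\in\bS_{n_i}^2$ and ucp maps $\Psi_i:M_{n_i}\to P$ with two properties. First, $\Psi_i(B^i)\to X$ weak$^*$. Second, whenever $L_{I,A}(X)\succ0$, eventually $B^i\in\cD_A$. All limits below are taken along one ultrafilter containing the tails of the net.

Let $\cB\subseteq\prod M_{n_i}$ be the C$^*$-algebra generated by $1$ and the pair $B=(B^i)_i$. The weak$^*$ limit $\pi(b)=\lim\Psi_i(b_i)$ defines a ucp map $\cB\to P$ with $\pi(B)=X$. It vanishes on the ideal $\mathcal J=\{b:\lim\|b_i\|=0\}$. Represent $\cB/\mathcal J$ faithfully on $H'$, and let $\dot B$ be the image of $B$.

Suppose $L_{T,Y}(X)\succeq0$. Applying the state that vanishes on $X$ gives $T\succeq0$. For $\eps>0$, the second property and \eqref{eq:cong} show that eventually $L_{T+\eps I,Y}(B^i)\succeq0$. Hence $L_{T,Y}(\dot B)\succeq0$. So $X\mapsto\dot B$ defines a ucp map on the span of $1,X_1,X_2$. By Arveson's theorem it extends to a ucp map $\theta:\cA\to B(H')$, and the map induced by $\pi$ extends to a ucp map $\tilde\pi:B(H')\to B(H)$. By Lemma \ref{lem:code}(ii), $\tilde\pi\theta$ is the inclusion. Therefore
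\[
 \pi(B_j)^2\preceq\pi(B_j^2)=\tilde\pi(\theta(X_j)^2)\preceq\tilde\pi\theta(X_j^2)=X_j^2=\pi(B_j)^2 .
\]
Thus $\pi$ is a $*$-homomorphism. Its range is $\cA$, by Lemma \ref{lem:code}(i).

We finish with Lance's trick (cf.\ \cite[Section 3.6]{BO08}). Since $\Psi_i$ takes values in $P$, the map $b\otimes y\mapsto\Psi_i(b_i)y$ is ucp on $\cB\otimes_{\min}P'$. Hence so is its limit $b\otimes y\mapsto\pi(b)y$. Extend the limit to a ucp map $\Upsilon:\cB\otimes_{\min}B(H)\to B(H)$. As $\cB\otimes1$ is in the multiplicative domain, $y\mapsto\Upsilon(1\otimes y)$ maps $B(H)$ into $\cA'=P'$. It fixes $P'$. So $P'$ is injective, and by (F1) so is $N$, a contradiction.

\smallskip\noindent\emph{Step 2: perturbation.}
By Step 1 there are an admissible $A\in\bS_d^2$ and a $W\in(P_*^h)^2$ with
\begin{equation}\label{eq:W}
 \sup\{\ip W{X'}:X'\in\cN_A\}<1<\ip WX .
\end{equation}
Admissibility and \eqref{eq:W} survive small perturbations of $A$. Indeed, suppose $\|B_j\|\le K$ on $\cD_A$ and $K\sum\|A_j-A_j'\|\le\eta<1$. Given $B\in\cD_{A'}$, let $r\ge0$ be least with $\sum B_j\otimes A_j^t\preceq rI$. Then $\|B_j\|\le rK$, whence $r\le1+\eta r$. So $\cD_{A'}\subseteq(1-\eta)^{-1}\cD_A$.

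Let $\mu\ge0$ be the maximum of the spectrum of $X_1$. Choose a state $f$ with $f(X_1)=\mu$ and put $\nu=f(X_2)$. Then $I-\mu A_1-\nu A_2\succ0$. Fix $\eps>0$ so small that
\begin{equation}\label{eq:hat}
 \hat A_1=I-(\mu+\eps)A_1-(\nu+\eps)A_2,\qquad\hat A_2=I-(\mu+\eps)A_1-(\nu-\eps)A_2
\end{equation}
are positive definite. The map $A\mapsto\hat A$ is an affine bijection of $\bS_d^2$. So, after perturbing $A$, we may assume $\hat A$ is generic. Note that $d\ge2$, because $\cD_A$ is bounded.

\smallskip\noindent\emph{Step 3: a projective change of variables.}
Apply Lemma \ref{lem:minimax} to the cone of pairs $(\Psi(I),\Psi(B))$ with $B\in\cD_A$ and $\Psi$ cp. It gives $W_0\in P_*^+$ with $W_0(1)\le1$ and $\ip W{\Psi(B)}\le W_0(\Psi(I))$ on this cone. We claim that, for $B_0,B_1,B_2\in\bS_n$ and cp $\Psi:M_n\to P$,
\begin{equation}\label{eq:hom}
 B_0\otimes I-\sum_{j=1}^2B_j\otimes A_j^t\succeq0\quad\Longrightarrow\quad W_0(\Psi(B_0))-\sum_{j=1}^2W_j(\Psi(B_j))\ge0 .
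\end{equation}
The hypothesis forces $B_0\succeq0$. Otherwise compression to a vector would give $b\in\R^2$ with $\sum b_jA_j\prec0$, and $\cD_A$ would contain a ray. Put $S=(B_0+\delta I)^{1/2}$. Then $S^{-1}(B_1,B_2)S^{-1}\in\cD_A$. Use the map $\Psi(S\cdot S)$ and let $\delta\to0$ to get \eqref{eq:hom}.

Define $\hat W_1,\hat W_2$ by \eqref{eq:hat}, with $W_0,W_1,W_2$ in place of $I,A_1,A_2$. The invertible substitution
\[
 B_0=\hat B_0-\hat B_1-\hat B_2,\qquad B_1=-(\mu+\eps)(\hat B_1+\hat B_2),\qquad B_2=-(\nu+\eps)\hat B_1-(\nu-\eps)\hat B_2
\]
turns each of the two expressions in \eqref{eq:hom} into the same expression in $\hat B,\hat A,\hat W$, with $I$ and $W_0$ unchanged. So \eqref{eq:hom} holds with hats. Taking $n=1$, one $\hat B_j=-1$ and the other entries $0$, we see that $\hat W_1$ and $\hat W_2$ are positive.

Under this substitution $(1,X_1,X_2)$ corresponds to a triple $(\hat X_0,\hat X_1,\hat X_2)$ with $\hat X_0=1-X_1/(\mu+\eps)\succ0$. Put $a=\hat X_0^{1/2}$. The data required by the proposition are
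\[
 \hat A,\qquad(a^{-1}\hat X_1a^{-1},\ a^{-1}\hat X_2a^{-1}),\qquad Z_0=W_0(a\cdot a),\qquad Z_j=\hat W_j(a\cdot a).
\]
The operator in (1) is congruent to the original $L_{I,A}(X)$. The difference of the two sides of (2) is the original $\ip WX-W_0(1)>0$. For (3), apply \eqref{eq:hom} with hats to $(\lambda I,B_1-c_1I,B_2-c_2I)$ and the maps $a\Psi(\cdot)a$ with $\Psi$ ucp.
\end{proof}

\section{Two States that Pass Every Matrix Test}\label{sec:pair}

Proposition \ref{prop:gap}(3) bounds $h_Z(B)$ only when a solution of \eqref{eq:sdp} lies in a prescribed three-dimensional space. We now show that, at a vertex, the distance to that space is controlled by second differences of the function $Y\mapsto h_Y(B)$.

\subsection{An Estimate at a Vertex}
Fix a vertex $(T,Y,C)$ of size $d$. Give $\bS_d^2$ the inner product $\ip EF=\sum\tr(E_jF_j)$ and the associated norm. Let
\[
 \cV=\Big\{E\in\bS_d^2:\ \sum[E_j,C_j]=0\Big\},
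\]
and note that $\cR\subseteq\cV$. Fix a basis $E^1,\dots,E^r$ of $\cV$. For a matrix pair $B$ put
\[
 \Delta(B)=\sum_{i=1}^r\big(h_{Y+E^i}(B)+h_{Y-E^i}(B)-2h_Y(B)\big).
\]

Let $C^0$ be the traceless part of $C$. Then $d\,\ip Y{C^0}=d\tr T-\sum\tr C_j\tr Y_j$ is the trace of the nonzero positive operator $L_{T,Y}(C)$. Hence $\ip Y{C^0}>0$, and in particular $\dim\cR=3$.

Given $B\in\bS_n^2$, let $W(B)$ be the set of images of $B$ under ucp maps $M_n\to M_d$. Choose $C'\in W(B)$ with $\ip Y{C'}=h_Y(B)$, and write
\begin{equation}\label{eq:dec}
 C'=\lambda C+(c_1I,c_2I)+D,\qquad D\perp\cR .
\end{equation}

\begin{lemma}\label{lem:est}
The following hold, with constants independent of $n$ and $B$.
\begin{enumerate}[\rm(1)]
\item There is a $\kappa>0$ such that $L_{(\lambda+\kappa\|D\|)T+\sum c_jY_j,\,Y}(B)\succeq0$.
\item $\Delta(B)\ge0$, and for each sufficiently small $\eta>0$ there is a $\Lambda>0$ such that $\|D\|\le\eta\lambda+\Lambda\Delta(B)$.
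\end{enumerate}
\end{lemma}

\begin{proof}
Let $T'$ attain the minimum in \eqref{eq:sdp}. Then $L_{T',Y}(C')\succeq0$, and its quadratic form at $I$ is $\tr T'-\ip Y{C'}=0$. So $I$ is in its kernel, which means
\[
 T'=\sum C_j'Y_j=\lambda T+\sum c_jY_j+\sum D_jY_j .
\]
The last sum is therefore hermitian. Since $T\succ0$, it is at most $\kappa\|D\|T$ for a constant $\kappa$. This proves (1).

For (2), let $c'$ be the pair of scalar matrices with the same traces as $C'$. Then $C'-c'=\lambda C^0+D$. Since $c'\in W(B)$, we have $\ip Y{\lambda C^0+D}\ge0$. As $\ip Y{C^0}>0$, the negative part of $\lambda$ is at most a constant times $\|D\|$. Hence, with $\kappa_1,\kappa_2,\dots$ denoting positive constants,
\begin{equation}\label{eq:size}
 \|C'-c'\|\le\kappa_1\lambda+\kappa_2\|D\| .
\end{equation}

The $2r$ numbers $h_{Y\pm E^i}(B)-\ip{Y\pm E^i}{C'}$ are nonnegative, and their sum is $\Delta(B)$. So $\Delta(B)\ge0$, and each of them is at most $\Delta(B)$. Let $K$ be a skew-hermitian contraction and $s>0$. The pair $e^{sK}C'e^{-sK}$ lies in $W(B)$ and differs from $C'+s[K,C']$ by at most $2s^2\|C'-c'\|$. Using both $K$ and $-K$, we get
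\[
 s\,|\ip{Y\pm E^i}{[K,C']}|\le\Delta(B)+\kappa_3s^2\|C'-c'\| .
\]
Combining the two signs gives
\begin{equation}\label{eq:rot}
 |\ip{E^i}{[K,C']}|\le s^{-1}\Delta(B)+\kappa_3s\|C'-c'\| .
\end{equation}

Now $\ip E{[K,C']}=\tr(K\sum[C_j',E_j])$. So the maximum over $i$ and $K$ of the left side of \eqref{eq:rot} is a seminorm in $C'\in\bS_d^2$. It vanishes exactly when $\sum[C_j',E_j]=0$ for all $E\in\cV$. This condition holds on $\cR$. Conversely, $\cV$ contains $(aS,bS)$ for $S=aC_1+bC_2$, so the condition implies \eqref{eq:rigid}, and then $C'\in\cR$ by rigidity. The seminorm is therefore at least a constant times $\|D\|$. With \eqref{eq:size},
\[
 \|D\|\le\kappa_4s^{-1}\Delta(B)+\kappa_5s\lambda+\kappa_6s\|D\| .
\]
If $\kappa_6s\le\frac12$, then $\|D\|\le2\kappa_4s^{-1}\Delta(B)+2\kappa_5s\lambda$, which is (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:pair}}
Let $N$ be given by Lemma \ref{lem:retract}, and let $P=M_5(N)$. Take $A$, $X$, $Z_0$ and $Z$ from Proposition \ref{prop:gap}. Let $(T,Y,C)=(vv^*,vAv^*,C)$ be the vertex given by Lemma \ref{lem:vertex}. By \eqref{eq:cong}, items (1) and (3) of Proposition \ref{prop:gap} hold with $(T,Y)$ in place of $(I,A)$. Put
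\[
 Q=P\oplus M_d,\qquad\tilde X=X\oplus C\in Q_h^2 .
\]

For $E\in\cV$ the matrix $T_E=\sum C_jE_j$ is hermitian, and $L_{T+T_E,Y+E}(C)$ annihilates $I$. The operator $L_{T,Y}(C)$ is positive definite on $I^\perp$, and $L_{T,Y}(X)\succ0$. Hence there is a ball $\cO$ about $0$ in $\cV$ such that, for $E\in\cO$,
\[
 T+T_E\succ0,\qquad Y_j+E_j\succ0,\qquad L_{T+T_E,Y+E}(\tilde X)\succeq0 .
\]
By \eqref{eq:weak}, for $E\in\cO$ and every cp contraction $\Phi:Q\to M_d$,
\begin{equation}\label{eq:block}
 \ip{Y+E}{\Phi(\tilde X)}\le\tr(T+T_E)=\ip{Y+E}C .
\end{equation}
Choose the basis $E^1,\dots,E^r$ inside $\cO$.

By Proposition \ref{prop:gap}(2), we can fix $\eta$ as in Lemma \ref{lem:est}(2) so small that
\[
 b:=(1+\kappa\eta)Z_0(1)<\ip ZX .
\]
Let $F\in\cR$ be determined by $\ip FC=b$ and $\tr F_j=Z_j(1)$ for $j=1,2$. Choose $t>0$ with $tF\in\cO$, and put $\Lambda'=\kappa\Lambda Z_0(1)+1$. For any matrix pair $B$, use the notation of \eqref{eq:dec}. Lemma \ref{lem:est} and Proposition \ref{prop:gap}(3) give
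\begin{equation}\label{eq:main}
\begin{split}
 h_Z(B)&\le(\lambda+\kappa\|D\|)Z_0(1)+\sum c_jZ_j(1)\\
 &\le\lambda b+\sum c_jZ_j(1)+\Lambda'\Delta(B)\\
 &=\ip F{C'}+\Lambda'\Delta(B)\\
 &\le t^{-1}\big(h_{Y+tF}(B)-h_Y(B)\big)+\Lambda'\Delta(B).
\end{split}
\end{equation}
Now collect the terms according to sign. Define positive definite pairs
\[
 \rho=t^{-1}(Y+tF)\oplus\bigoplus_{i=1}^r\big(\Lambda'(Y+E^i)\oplus\Lambda'(Y-E^i)\big),\qquad Y^-=(t^{-1}+2r\Lambda')Y ,
\]
and let $m$ be the size of $\rho$. Let $\tilde Z=Z\oplus Y^-$, a pair of positive normal functionals on $Q$. Inequality \eqref{eq:main} says that
\begin{equation}\label{eq:pass}
 h_{\tilde Z}(B)\le h_\rho(B)\qquad\text{for every matrix pair }B .
\end{equation}
On the other hand, let $\Phi:Q\to M_m$ be a cp contraction. Applying \eqref{eq:block} to its diagonal blocks gives
\begin{equation}\label{eq:fail}
 \ip\rho{\Phi(\tilde X)}\le\ip{Y^-}C+b<\ip{Y^-}C+\ip ZX=\ip{\tilde Z}{\tilde X} .
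\end{equation}

Taking $B=(\pm1,0)$ and $(0,\pm1)$ in \eqref{eq:pass} shows $\tilde Z_j(1)=\tr\rho_j>0$. Divide $\tilde Z_j$ and $\rho_j$ by this number and multiply $\tilde X_j$ by it. Then $\tilde Z$ and $\rho$ are pairs of states, \eqref{eq:pass} still holds, and both ends of \eqref{eq:fail} are unchanged.

Finally, $Q$ is a retract of $M$, with maps $\iota$ and $\bE$. The required pair of states on $M$ is $\tilde Z\circ\bE$. Item (a) follows from \eqref{eq:pass} and Lemma \ref{lem:support}, applied to $\bE\Psi$. Item (b) follows by evaluating at $\iota(\tilde X)$ and applying \eqref{eq:fail} to $\Phi\iota$. \qed

\subsection{Consequences}

\begin{proof}[Proof of Theorem {\rm\ref{thm:range}(2)}]
Take $Z$ and $\rho$ from Theorem \ref{thm:pair}. If $g>2$, repeat their second entries; this preserves (a) and (b). By Lemma \ref{lem:retract}, $M_m$ is a retract of $M$, say with maps $\iota$ and $\bE$. Let $Y=\rho\circ\bE$, and let $\cK$ be the closure of the set of all $Y\circ\Phi$ with $\Phi:M\to M$ a normal cp contraction. Then $\cK$ is closed, convex and contractively tracial, and $Z\notin\cK$ by (b).

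Suppose $\cK\subseteq\fH_B$. Let $V:\C^n\to H$ be an isometry and $\Psi:M_n\to M$ a cp contraction. Extend $\Psi$ to a ucp map on $M_{n+1}$, apply (a), and restrict again. This gives a cp contraction $\Psi':M_n\to M_m$ with $Z\circ\Psi=\rho\circ\Psi'=Y\circ\iota\Psi'$. Since $Y\in\fH_B$, Proposition \ref{prop:member} gives
\[
 \ip Z{\Psi(V^*BV)}=\ip Y{\iota\Psi'(V^*BV)}\le1 .
\]
By the same proposition, $Z\in\fH_B$. So no tracial spectrahedron separates $Z$ from $\cK$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:major}}]
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem \ref{thm:pair} and Lemma \ref{lem:support}. Assume (i), and let $Z$ and $Y$ be as in (ii). With the maps of (F2), Lemma \ref{lem:support} gives ucp maps $\Psi_i:M_{n_i}\to N$ with $Z\circ\beta_i=Y\circ\Psi_i$. A point-weak$^*$ cluster point $\Phi_0$ of the net $\Psi_i\alpha_i$ is ucp and satisfies $Z=Y\circ\Phi_0$.

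Let $p$ be the support of $\sum Y_j$. This functional is faithful and normal on $pNp$, and its composition with $p\Phi_0(\cdot)p$ is the normal functional $\sum Z_j$. Hence $p\Phi_0(\cdot)p$ is normal. Take $\Phi=p\Phi_0(\cdot)p+Z_1(\cdot)(1-p)$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
The Araki-Woods factors of type III are injective and have no normal semifinite trace. They lie outside the scope of \cite{HKM17,GGPP}, while Theorem \ref{thm:range}(1) and Corollary \ref{cor:major}(ii) apply to them. The group von Neumann algebra of a discrete group is injective exactly when the group is amenable. So, for such an algebra, the tracial Hahn-Banach theorem in two variables is equivalent to amenability of the group.
\end{example}

\begin{example}\label{ex:orders}
Suppose $M$ has a faithful normal tracial state $\tau$, and $\omega_i=\tau(y_i\,\cdot)$ with $y_i\in M$. Under the usual correspondence between normal cp maps and bimodules, $\sum\omega_i\otimes b_i\succeq_\bin0$ says that $\xi\mapsto\sum b_i\xi y_i$ is a positive operator on every normal Hilbert $M$-bimodule. The order $\succeq$ asks this only for $L^2(M)\otimes L^2(M)$.

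The two orders differ for the free group factor on two generators. Let $u_1,\dots,u_4$ be the generators and their inverses, and put
\[
 u=2\sqrt3\,\tau\otimes1-\sum_{i=1}^4\tau(u_i^*\,\cdot)\otimes u_i .
\]
By Kesten's formula $\|\sum u_i\|=2\sqrt3$, the associated map is the multiplier of a positive definite function, so $u\succeq0$. Testing with $\Phi=\id$ gives $2\sqrt3-4<0$, so $u\not\succeq_\bin0$.
\end{example}

\end{document}
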